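\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Exact existence range of self-localized modes and static textures in ferromagnets with a deformable anisotropy.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Dikand\'e and Nguenang suggested that a ferromagnetic chain with a Remoissenet-Peyrard anisotropy carries self-localized modes at the top of its spin-wave band for every value of the deformation parameter. We determine exactly when such modes exist above the band, at any exchange coupling, in any dimension $d$, and for any uniaxial anisotropy whose local field $B(s^z)$ is convex. In exchange units, a localized precession with frequency $\Omega>B(1)+4d$ exists if and only if $\Omega<B(-1)+2d$. For the usual easy-plane ferromagnet in a field, the resulting critical anisotropy is one quarter of the known small-amplitude threshold. Nonlinearly stable modes are shown to exist above one third of that threshold. For the deformable model we also obtain a necessary and sufficient condition for noncollinear static textures, and we construct kinks and kink lattices.
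\end{abstract}

\maketitle

\section{Introduction}
A chain of classical spins with ferromagnetic exchange and uniaxial anisotropy has two familiar kinds of excitations, spin waves and domain walls. Because the chain is discrete, its spin waves fill a bounded band. A precession of finite amplitude may therefore move its frequency above the band and remain trapped on a few sites. Such intrinsic self-localized (ISL) modes, or discrete breathers, were found numerically in easy-plane chains saturated by a field~\cite{wallis,rakh}. They require the anisotropy to exceed a critical value~\cite{lai}. The criterion in current use comes from the small-amplitude envelope equation: the frequency of the zone-boundary wave must increase with its amplitude~\cite{rakh,bostrem}.

The existence proofs known to us are perturbative. Following MacKay and Aubry~\cite{mackay}, Zolotaryuk, Flach and Fleurov~\cite{zolo} continued breathers from the limit of vanishing transverse exchange; see also Noble~\cite{noble}. Speight and Sutcliffe~\cite{speight} proved existence and linear stability for weakly coupled easy-axis chains. They also followed the solutions numerically to finite coupling, where many branches end on static states made of up and down spins. These collinear states solve the equations at every frequency. They are the main obstacle to a nonperturbative proof, since a variational argument may simply return one of them.

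Dikand\'e and Nguenang~\cite{dikande} studied a chain whose anisotropy has the Remoissenet-Peyrard form~\cite{rp}, with a deformation parameter $r$. From simulations at one value of the field, they concluded that zone-boundary ISL modes exist for all $r$ and that kink lattices exist except at $r=1$.

Here we solve the existence problem above the band with no small parameter, for a class of anisotropies containing both their model and the usual quadratic one. Section~\ref{sec:waves} gives the exact frequency window and a nonlinear stability theorem. It follows that ISL modes occur only in a limited range of $r$, but that they survive well below the envelope threshold. Section~\ref{sec:walls} deals with static textures.

\section{\label{sec:waves}The localized spin-wave phase.}
Consider unit spins ${\bf s}_n$ on $\mathbb Z^d$, with coordination number $q=2d$. Write $z_n=s_n^z$, $\psi_n=s_n^x+is_n^y$ and $[n]=n_1+\dots+n_d$. In units of the exchange constant $2J$, the energy is
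\begin{equation}
E=\sum_{\langle nm\rangle}(1-{\bf s}_n\cdot{\bf s}_m)+\sum_nV(z_n),
\end{equation}
where $V$ is smooth on $[-1,1]$ and $V(1)=0$. We call $B=-V'$ the local field. The model of Ref.~\cite{dikande} has $d=1$ and
\begin{equation}
V=\frac{h(1-r)^2(1-z)}{1+r^2+2rz},\quad
B=\frac{h(1-r^2)^2}{(1+r^2+2rz)^2},\label{model}
\end{equation}
with $h=h_o/2J>0$. For $r\neq\pm1$ both $B$ and $1/B$ are convex, and
\begin{equation}
B(1)=h\kappa,\quad B(-1)=\frac h\kappa,\quad
\kappa=\Big(\frac{1-r}{1+r}\Big)^2 .
\end{equation}
At $r=1$ we take $V=0$, and the singular value $r=-1$ is excluded. Note that (\ref{model}) is invariant under $r\to1/r$, so values $|r|>1$ give nothing new.

The equation of motion is $\dot{\bf s}_n={\bf s}_n\times(\sum_m{\bf s}_m+B(z_n){\bf e}_z)$. Here and below, $\sum_m$ runs over the neighbours of $n$. We work with configurations for which $N=\sum_n(1-z_n)$ is finite, with the $\ell^2$ distance. On this space the vector field is Lipschitz, so the flow is global, and it conserves $E$ and $N$. Put
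\begin{gather}
\omega=\Omega-B(1),\qquad W(z)=B(z)-B(1),\nonumber\\
D=B(-1)-B(1).
\end{gather}
A precession $\psi_ne^{-i\Omega t}$ with constant $z_n$ obeys
\begin{equation}
\Big[\omega-W(z_n)-\sum_mz_m\Big]\psi_n+z_n\sum_m\psi_m=0,\label{stat}
\end{equation}
and every real solution of (\ref{stat}) gives such a motion. Linear spin waves fill the band $0\le\omega\le2q$. A configuration is called collinear if $\psi\equiv0$. By an ISL mode we mean a noncollinear precession with $N<\infty$.

\begin{theorem}\label{main}
Let $B$ be convex and $\omega>2q$. An ISL mode of frequency $\omega$ exists if and only if
\begin{equation}
\omega<D+q .
\end{equation}
Every such mode is exponentially localized. In particular, there are ISL modes above the band if and only if $D>q$.
\end{theorem}

The localization is immediate. The bracket in (\ref{stat}) tends to $\omega-q>q$ at infinity. Outside a finite set we thus have $|\psi_n|\le c\max_m|\psi_m|$ with $c<1$, and this can be iterated. We now prove necessity, and then sufficiency in two complementary cases.

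\medskip\noindent{\it The upper bound on the frequency.}
Assume $\omega\ge2q$ and $\omega\ge D+q$, with at least one inequality strict. Consider a solution of (\ref{stat}) with $N<\infty$. Convexity gives $W(z)\le D(1-z)/2$, so
\begin{align}
a_n\equiv\frac{\omega-W(z_n)}q
&\ge\frac\omega q\,\frac{1+z_n}2+\frac{\omega-D}q\,\frac{1-z_n}2\nonumber\\
&\ge\frac{3+z_n}2 .\label{an}
\end{align}
The last inequality is strict wherever $\psi_n\ne0$. No $z_n$ vanishes, since (\ref{stat}) would then give $a_n\le1$. As $z_n\to1$, we have $\inf|z_n|>0$.

Multiply (\ref{stat}) by $\bar\psi_n/|z_n|$, sum over $n$ and take the real part. With $\sigma_n={\rm sgn}\,z_n$, the result is $\sum_{\langle nm\rangle}b_{nm}=0$, where
\begin{align}
b_{nm}={}&\frac{a_n-z_m}{|z_n|}|\psi_n|^2+\frac{a_m-z_n}{|z_m|}|\psi_m|^2\nonumber\\
&+(\sigma_n+\sigma_m)\,{\rm Re}\,\bar\psi_n\psi_m .\label{bond}
\end{align}
If $\sigma_n\ne\sigma_m$, the cross term is absent and $a_n-z_m\ge0$. If $\sigma_n=\sigma_m$, then (\ref{an}) gives $a_n-z_m\ge|z_n|$, so that $b_{nm}\ge|\psi_n+\sigma_n\psi_m|^2$. In both cases $b_{nm}\ge0$, strictly if $\psi_n\neq0$. Hence $\psi\equiv0$.

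\medskip
For the converse, fix $2q<\omega<D+q$ and introduce
\begin{equation}
\nu(z)=W(z)+2qz .
\end{equation}
This is the frequency of the uniform zone-boundary wave with $z_n=z$. It is convex, and $\nu(1)=2q<\omega$. The two cases depend on whether this wave reaches the frequency $\omega$ at a cone angle of at most $\pi/4$.

\medskip\noindent{\it First case: $\nu<\omega$ on $[1/\sqrt2,1]$.}
We let a finite set of spins turn freely and confine the others near ${\bf e}_z$. A min-max argument in the spirit of Conley and Zehnder~\cite{conley} then gives a critical point at a level that no confined collinear state can reach.

For ${\bf s}_n=(\sin\theta_n,0,\cos\theta_n)$, Eq.~(\ref{stat}) reads $\nabla G=0$, with
\begin{gather}
G(\theta)=\sum_nU(\theta_n)-\sum_{\langle nm\rangle}[1-\cos(\theta_n-\theta_m)],\nonumber\\
U(\theta)=\int_{\cos\theta}^1[\omega-W(z)]\,dz .
\end{gather}
Let $\mu>0$ be the minimum of $\omega-\nu$ on $[1/\sqrt2,1]$. For $0\le\theta\le\pi/4$,
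\begin{equation}
U'(\theta)\ge\mu\sin\theta+q\sin2\theta,\qquad U(\theta)\ge q\sin^2\theta .\label{U}
\end{equation}
Let $F$ be the set of sites of $\{1,\dots,L\}^d$ with $[n]$ even. Define $\rho\in(0,1)$ by $q(\rho^{-1}-1)=2\mu/\pi$, and for $n\notin F$ set
\[
\gamma_n=\frac\pi4\,\rho^{\,{\rm dist}(n,F)-1},
\]
using the graph distance. Let $X$ be the set of configurations with $\theta_n\in\mathbb R/2\pi\mathbb Z$ on $F$ and $|\theta_n|\le\gamma_n$ off $F$. It is compact for the $\ell^2$ distance.

We claim that $\partial_nG\ge0$ at every point of $X$ with $\theta_n=\gamma_n$. Here $\partial_nG=U'(\gamma_n)-\sum_m\sin(\gamma_n-\theta_m)$. If $n$ is adjacent to $F$, the claim follows from $U'(\pi/4)\ge q$. Otherwise $|\theta_m|\le\gamma_n/\rho\le\pi/4$ for all neighbours, so
\[
\sin(\gamma_n-\theta_m)\le\sin2\gamma_n+(\rho^{-1}-1)\gamma_n .
\]
The claim then follows from (\ref{U}) and $\sin\gamma_n\ge2\gamma_n/\pi$. By symmetry, $\partial_nG\le0$ when $\theta_n=-\gamma_n$.

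The gradient of $G$ has Lipschitz constant at most $K=\max|U''|+2q$. Consider the map $T\theta=\theta-K^{-1}\nabla G(\theta)$. Its $n$th component is nondecreasing in $\theta_n$, so the claim shows that $T$ maps $X$ into itself. Moreover,
\begin{equation}
G(T\theta)\le G(\theta)-\|\nabla G(\theta)\|^2/2K .\label{desc}
\end{equation}

Next put $f(\theta)=U(\theta)-q(1-\cos\theta)$. Its derivative $[\omega-q-W(\cos\theta)]\sin\theta$ is positive just above $0$. It is negative just below $\pi$, because $\omega<D+q$. So there is $\alpha\in(0,\pi)$ with
\begin{equation}
f(\alpha)>\max\{f(0),f(\pi)\}.\label{gap}
\end{equation}
Let $Y\subset X$ be the subset on which $\theta_n=(-1)^{[n]/2}\alpha$ for all $n\in F$. (Opposite deviations on the two sides of a resting spin also appear in Ref.~\cite{laksh}.) We show that
\begin{equation}
G_0\equiv\min_YG\ge|F|f(\alpha)-CL^{d-1},\label{level}
\end{equation}
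with $C$ depending only on $d$. Write $G$ as the sum over bonds of
\[
g(a,b)=[U(a)+U(b)]/q-1+\cos(a-b).
\]
On a bond not touching $F$, (\ref{U}) gives
\[
g(a,b)\ge\cos(|a|+|b|)\,[1-\cos(|a|-|b|)]\ge0 .
\]
On each of the $q|F|$ bonds with $n\in F$ and $m\notin F$,
\begin{align*}
g(\theta_n,\theta_m)={}&f(\alpha)/q+\sin\theta_n\sin\theta_m\\
&+[U(\theta_m)/q-\cos\alpha\,(1-\cos\theta_m)] .
\end{align*}
The bracket is nonnegative, since $\sin^2\theta_m\ge1-\cos\theta_m$. If all neighbours of $m$ lie in $F$, half of them carry $\alpha$ and half carry $-\alpha$, so their terms $\sin\theta_n\sin\theta_m$ cancel. Only $O(L^{d-1})$ such terms remain, which proves (\ref{level}).

For $y$ in the torus $(\mathbb R/2\pi\mathbb Z)^F$, let $\hat y\in X$ be its extension by zero. The map $y\mapsto(T^k\hat y)|_F$ differs from the identity by a continuous periodic vector function. It therefore has degree one and is onto. Thus for every $k$ there is a $y$ with $T^k\hat y\in Y$.

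By (\ref{desc}), all the earlier iterates of this $\hat y$ have $G\ge G_0$, and one of them has
\[
\|\nabla G\|^2\le2K(\max_XG-G_0)/k .
\]
Letting $k\to\infty$ and using compactness, we obtain a critical point in $X$ with $G\ge G_0$.

A collinear point of $X$ vanishes off $F$, so it has $G=\sum_{n\in F}f(\theta_n)\le|F|\max\{f(0),f(\pi)\}$. By (\ref{gap}) and (\ref{level}), this is less than $G_0$ when $L$ is large. The critical point is then an ISL mode.

\medskip\noindent{\it Second case: $\nu(z_*)=\omega$ for some $z_*\in[1/\sqrt2,1)$.}
We now look for an antiphase mode $\psi_n=(-1)^{[n]}x_n$, with $z_n=1-p(x_n)$ and $p(x)=1-\sqrt{1-x^2}$. We use the mountain-pass method~\cite{ar}, as has been done for discrete Schr\"odinger equations~\cite{pankov}. The nonlinear exchange is soft at small amplitude, so the usual superlinearity estimate has to be replaced.

Write $p_n=p(x_n)$. After division by $(-1)^{[n]}z_n$, Eq.~(\ref{stat}) becomes $\partial_n\Phi=0$, where
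\begin{gather}
\Phi=\sum_nP(x_n)+\frac12\sum_{\langle nm\rangle}[(x_n-x_m)^2-(p_n-p_m)^2],\nonumber\\
\partial_n\Phi=P'(x_n)+\sum_m[x_n-x_m-p'(x_n)(p_n-p_m)],\label{dphi}
\end{gather}
with $P(0)=0$ and $P'(x)=[\omega-\nu(1-p(x))]\,p'(x)$.

We keep these definitions for $0\le x\le\bar x=\sqrt3/2$. For $x>\bar x$ we continue $p'$ and $P'$ by their tangent lines. For $x<0$ we set $p=0$ and $P'=(\omega-2q)x$. Then $\Phi$ is $C^1$ on $\ell^2$. With $x_*=\sqrt{1-z_*^2}\le1/\sqrt2$, we have the following properties.

(i) $p'$ is nonnegative, nondecreasing and convex, and $p'(x_*)\le1$.

(ii) $P(x)\ge c_0x^2$ for $x\le x_*$, with some $c_0>0$. This holds because $\nu<\omega$ on $(z_*,1]$ by convexity.

(iii) $P'(x_*)=0$, and $P'$ is negative, decreasing and concave for $x>x_*$. Indeed, on $[x_*,\bar x]$ the function $-P'$ is a product of two nonnegative, increasing, convex functions.

By (i) and (ii), $\Phi\ge c_0\|x\|^2$ for $\|x\|\le x_*$. On the other hand, $\Phi\to-\infty$ when a single $x_n\to+\infty$. A $C^1$ functional with this geometry admits a sequence $x^k$ with $\Phi(x^k)\to c>0$ and $\epsilon_k=\|\nabla\Phi(x^k)\|\to0$. This is the mountain-pass theorem without compactness condition~\cite{bn}. We drop the index $k$ on $x$ and bound the sequence, first pointwise and then in $\ell^2$.

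At a negative minimum of $x$, (\ref{dphi}) gives $\partial_n\Phi\le(\omega-2q)x_n$. Hence $x_n\ge-\delta_k$ everywhere, with $\delta_k=\epsilon_k/(\omega-2q)$.

Suppose that the maximum of $x$ is $x_n\ge\bar x$. For $0\le x_m\le x_n$, convexity gives $p_n-p_m\ge(x_n-x_m)p_n/x_n$, while
\[
p'(x_n)\,p_n/x_n\ge p'(\bar x)\,p(\bar x)/\bar x=1 .
\]
Each bracket in (\ref{dphi}) is therefore at most $0$ if $x_m\ge0$, and at most $\delta_k$ otherwise. So $\partial_n\Phi\le P'(\bar x)+q\delta_k$, which is impossible for large $k$. Thus, for large $k$,
\begin{equation}
-\delta_k\le x_n<\bar x\quad\hbox{for all }n.\label{point}
\end{equation}

For the $\ell^2$ bound, put $\eta_n=\max(x_n-x_*,0)$. We claim that
\begin{equation}
\Phi(x)-\tfrac12\langle\nabla\Phi(x),\eta\rangle\ge\sum_nP(\min(x_n,x_*)).\label{key}
\end{equation}
For the site terms this follows from (iii), which gives $P(x_n)-P(x_*)\ge\frac12P'(x_n)\eta_n$ when $x_n>x_*$. Twice the contribution of a bond to the left side is
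\begin{align*}
\Delta={}&(x_n-x_m)(x_n-x_m-\eta_n+\eta_m)\\
&+(p_n-p_m)[p'(x_n)\eta_n-p'(x_m)\eta_m-p_n+p_m].
\end{align*}
We check that $\Delta\ge0$, taking $x_n\ge x_m$. For $x\ge x_*$, let $R(x)=\int_{x_*}^x[p'(x)-p'(t)]\,dt$, which is nonnegative and nondecreasing.

If $x_n\le x_*$, then $\Delta=(x_n-x_m)^2-(p_n-p_m)^2\ge0$ by (i). If $x_m\ge x_*$, then $\Delta=(p_n-p_m)[R(x_n)-R(x_m)]\ge0$.

If $x_m<x_*<x_n$, set $a=x_*-x_m$, $b=p(x_*)-p_m$, $u=p_n-p(x_*)$ and $R=R(x_n)$. Then $0\le b\le a$ and $p'(x_n)\eta_n=R+u$. Convexity of $p'$ gives $2u\le[p'(x_*)+p'(x_n)]\eta_n$, whence $u\le\eta_n+R$. Therefore
\begin{align*}
\Delta&=a(\eta_n+a)+(u+b)(R-b)\\
&\ge(a-b)\eta_n+a^2-b^2\ge0 .
\end{align*}
This proves (\ref{key}). Together with (ii) and (\ref{point}), it yields
\[
c_0(x_*/\bar x)^2\|x\|^2\le\Phi(x)+\tfrac12\epsilon_k\|x\|,
\]
so the sequence is bounded in $\ell^2$.

Finally, $\langle\nabla\Phi,x\rangle\ge(\omega-2q-C\|x\|_\infty^2)\|x\|^2$ when $\|x\|_\infty$ is small. If $\|x\|_\infty\to0$ along a subsequence, this forces $\|x\|\to0$ and $\Phi\to0$, contrary to $c>0$. We may therefore translate the largest entry to the origin and extract a nonzero pointwise limit in $\ell^2$. It solves $\partial_n\Phi=0$ and lies in $[0,\bar x]$, where nothing was modified. It is thus an ISL mode, and Theorem~\ref{main} is proved.

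\medskip\noindent{\it Consequences.}
For the easy-plane ferromagnet in a field, $V=h(1-z)+A(z^2-1)$ and $D=4A$. The envelope criterion $\nu'(1)<0$ reads $A>q$, that is, $A>2$ for the chain~\cite{bostrem}. The exact condition is
\begin{equation}
A>q/4 .
\end{equation}
The modes closest to this threshold are invisible if one substitutes $z_n=+\sqrt{1-|\psi_n|^2}$, as is customary. Indeed, suppose that $D\le2q$ and that all $z_n\ge0$. At a site where $|\psi_n|$ is largest, (\ref{stat}) gives $\omega\le W(z_n)+q(1+z_n)\le2q$.

For the chain (\ref{model}), modes above the band exist exactly when
\begin{equation}
D=\frac{8hr(1+r^2)}{(1-r^2)^2}>2 .\label{rcond}
\end{equation}
No chain has ISL modes inside the band. To see this, let $0<\omega<4$. For large $n$, (\ref{stat}) has the form $\psi_{n+1}+\psi_{n-1}=(2-\omega+\beta_n)\psi_n$ with $\sum|\beta_n|<\infty$. The limiting transfer matrix is conjugate to a rotation, so products of the transfer matrices have uniformly bounded inverses. A decaying solution must then vanish for large $n$, and (\ref{stat}) propagates this to all $n$.

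At the field $h=0.05$ used in Ref.~\cite{dikande}, condition (\ref{rcond}) means $r_c<r<1/r_c$ and $r\ne1$, with $r_c\simeq0.727$. Of the values simulated there, only $r=0.8$ qualifies. For $r=0$, $0.05$, $0.2$, $0.5$, $1$ and $10$ we have $D<2$, and there is no ISL mode with any $\omega>0$. The profiles obtained near the upper band edge for those values therefore cannot represent localized modes of the infinite chain. (The amplitude equation printed in Ref.~\cite{dikande} has $(1-r)^2$ in place of $(1-r^2)^2$ in $B$. For $r>0$ this only lowers $D$.)

\medskip\noindent{\it Stability.}
We call a mode orbitally stable if every solution starting close enough to it remains, for all times, as close as we wish in $\ell^2$ to its rotations about the $z$ axis.

\begin{theorem}\label{stable}
If $D>4q/3$, there is a one-parameter family of orbitally stable ISL modes with $\omega>2q$.
\end{theorem}

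Convexity is not needed here. For the easy-plane model the condition is $A>q/3$. The family branches from the state with one reversed spin, a bifurcation observed numerically below the band in Ref.~\cite{speight}. Stability will follow from the energy-charge method~\cite{gss}.

Precessions of frequency $\Omega$ are the critical points of $G_\omega=\Omega N-E$. Let $\sigma_0=-1$ and $\sigma_n=1$ otherwise. Near the state $z_n=\sigma_n$ we use Holstein-Primakoff coordinates $w\in\ell^2$,
\[
z_n=\sigma_n(1-|w_n|^2/2),\quad\psi_n=w_n\sqrt{1-|w_n|^2/4}.
\]
Then $N=2-I(w)/2$ exactly, with $I(w)=|w_0|^2-\sum_{n\ne0}|w_n|^2$. Also $G_\omega(w)=G_\omega(0)+\frac12Q_\omega(w)+O(\|w\|^4)$, where
\begin{align}
Q_\omega={}&(D+q-\omega)|w_0|^2+(\omega-2q)\sum_{n\ne0}|w_n|^2\nonumber\\
&+\sum_{\langle nm\rangle\not\ni0}|w_n+w_m|^2\nonumber\\
&+\sum_{\langle0m\rangle}(3|w_m|^2+2\,{\rm Re}\,\bar w_0w_m).
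\end{align}
For $\omega>2q$, let $M(\omega)$ be the minimum of $Q_\omega$ subject to $w_0=1$. It is concave in $\omega$, hence continuous. Each term of the last sum is at least $-1/3$, so
\[
D+2q/3-\omega\le M(\omega)\le D+q-\omega .
\]
Thus $M$ vanishes at some $\omega_*\ge D+2q/3>2q$. Let $e$ be the minimizer there, and write $Q_*=Q_{\omega_*}$. The vector $e$ is $Q_*$-orthogonal to itself and to the subspace $w_0=0$. Hence
\begin{equation}
Q_*(w)=Q_*(w-w_0e)\ge(\omega_*-2q)\|w-w_0e\|^2 .\label{coer}
\end{equation}
For $2q<\omega<D+2q/3$ we have $0<Q_\omega(e)=(\omega_*-\omega)I(e)$, and so $I(e)>0$.

Put $w=\varepsilon v$ and
\[
H_\varepsilon(v)=2\varepsilon^{-2}[G_{\omega_*}(\varepsilon v)-G_{\omega_*}(0)].
\]
This function extends smoothly to $\varepsilon=0$, with $H_0=Q_*$. Remove the global phase by taking $v_0>0$, and use $I=I(v)$ and $v'=(v_n)_{n\ne0}$ as coordinates.

For $\varepsilon=0$ and $I=1$, $H$ has a minimum in $v'$ at $v=e/\sqrt{I(e)}$. The direction $e$ is transverse to the surface $I=1$, so (\ref{coer}) shows that the Hessian in $v'$ is coercive. The implicit function theorem gives minima $v'(\varepsilon,I)$ for $(\varepsilon,I)$ near $(0,1)$. In a fixed neighbourhood of them,
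\begin{equation}
H_\varepsilon(I,v')-H_\varepsilon(I,v'(\varepsilon,I))\ge c\,\|v'-v'(\varepsilon,I)\|^2\label{lyap}
\end{equation}
with $c>0$.

At the minimum with $I=1$ we have $dH_\varepsilon=\lambda\,dI$, and $\lambda\to0$ as $\varepsilon\to0$. This point is critical for $G_{\omega_*+\lambda}$ and has $\psi_0\ne0$. For small $\varepsilon>0$ it is therefore an ISL mode above the band. Both $I$ and $H_\varepsilon$ are conserved, so the left side of (\ref{lyap}) is constant in time. It is small for nearby initial data, and these can never leave the neighbourhood. This proves Theorem~\ref{stable}.

\section{\label{sec:walls}Static textures and domain walls.}
A static configuration solves (\ref{stat}) with $\Omega=0$:
\begin{equation}
\Big[B(z_n)+\sum_mz_m\Big]\psi_n=z_n\sum_m\psi_m .\label{static}
\end{equation}
For planar configurations of the chain (\ref{model}), this is the discrete Remoissenet-Peyrard equation of Ref.~\cite{dikande}. By a texture we mean a noncollinear static configuration which is spatially periodic or has finite energy. Kinks and periodic kink lattices are examples.

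\begin{theorem}\label{tex}
Let $B>0$ and let $1/B$ be convex. A texture exists if and only if $B(1)<q$ or $B(-1)<2q$.
\end{theorem}

If $B(-1)<2q$, the function $B(z)+2qz$ has a zero $z\in(-1,0)$. Then $z_n=z$ and $\psi_n=(-1)^{[n]}\sqrt{1-z^2}$ solve (\ref{static}).

If instead $B(1)<q$ and $B(-1)\ge2q$, choose $z\in(-1,1)$ with $B(z)=q$. A solution is given by $z_n=z$ and $\psi_n=(-1)^{[n]/2}\sqrt{1-z^2}$ for even $[n]$, with ${\bf s}_n=-{\bf e}_z$ for odd $[n]$.

Conversely, suppose that $B(1)\ge q$ and $B(-1)\ge2q$, and now put $a_n=B(z_n)/q$. Convexity of $1/B$ gives
\begin{equation}
1/a_n\le(3+z_n)/4 .\label{inv}
\end{equation}
Thus $a_n\ge1$, strictly if $z_n<1$, and (\ref{static}) excludes $z_n=0$. Proceed as for (\ref{bond}), summing over the lattice or over a period cell. The bond terms
\[
\frac{a_n+z_m}{|z_n|}|\psi_n|^2+\frac{a_m+z_n}{|z_m|}|\psi_m|^2
-(\sigma_n+\sigma_m){\rm Re}\,\bar\psi_n\psi_m ,
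\]
with $\sigma_n={\rm sgn}\,z_n$, add up to zero.

If at least one of $z_n,z_m$ is positive, such a term is positive unless $\psi_n=\psi_m=0$. If $z_n=-t$ and $z_m=-t'$ are both negative, its diagonal coefficients are positive, and it is positive definite when $t/a_m+t'/a_n<1$. By (\ref{inv}),
\[
\frac t{a_m}+\frac{t'}{a_n}\le1-\frac{2-t-t'+2(1-t)(1-t')}4 .
\]
This is less than one unless $t=t'=1$, in which case $\psi_n=\psi_m=0$. Hence $\psi\equiv0$, and Theorem~\ref{tex} is proved.

For the chain (\ref{model}) with $r\ne\pm1$, all textures are therefore absent exactly when
\begin{equation}
2/h\le\kappa\le h/4 .
\end{equation}
Once $h>2\sqrt2$, kinks and periodic kink lattices are thus excluded on a whole interval of $r$. At weak field, on the contrary, the kinks seen in Ref.~\cite{dikande} can be constructed.

\begin{theorem}\label{kink}
Let $d=1$, $B>0$ and $B(1)<1/2$. There is a strictly monotone planar $2\pi$ kink, and there are strictly monotone planar kink lattices of every sufficiently large even period. The solutions so obtained are not local minima of the energy once the spins may leave the plane.
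\end{theorem}

For $\ell$ large or infinite, minimize
\[
\sum_{0\le n<\ell}[1-\cos(\theta_n-\theta_{n+1})]+\sum_{0<n<\ell}V(\cos\theta_n)
\]
with $\theta_0=\pi$, and with $\theta_\ell=0$ if $\ell$ is finite. Replacing each angle by its distance to $2\pi\mathbb Z$ does not raise this energy. By compactness of the product of intervals and Fatou's lemma, there is a global minimizer with all $\theta_n\in[0,\pi]$. If $\ell=\infty$, it satisfies $\theta_n\to0$.

Every collinear competitor has energy at least $2$. The trial state $\theta_n=2^{1-n}\varepsilon$, for $0<n<\ell$, has energy
\[
2+\tfrac23\big[B(1)-\tfrac12+O(4^{-\ell})\big]\varepsilon^2+O(\varepsilon^4),
\]
which is less than $2$ for large $\ell$ and small $\varepsilon$. So the minimizer is noncollinear.

With $S_n=\sin(\theta_n-\theta_{n+1})$, the equilibrium equation is
\[
S_{n-1}-S_n=B(\cos\theta_n)\sin\theta_n\ge0 .
\]
Since $S_{\ell-1}\ge0$, or $S_n\to0$ if $\ell=\infty$, all $S_n$ are nonnegative. If some $S_k$ vanished, so would all later ones. This would give $\sin\theta_n=0$ for $n\ge k$, and then for all $n$ by downward induction. Hence $0<\theta_n-\theta_{n+1}<\pi$. The reflections $\theta_{-n}=2\pi-\theta_n$ and, for finite $\ell$, $\theta_{\ell+n}=-\theta_{\ell-n}$ now produce the kink and the lattice of period $2\ell$.

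Finally, rotate the spins $0<n<\ell$ about the $z$ axis by a small angle $\chi$. This costs no energy. Afterwards $\psi_1+\psi_{-1}=(e^{i\chi}-1)\sin\theta_1\ne0$, so a small tilt of ${\bf s}_0$ lowers the energy. This proves Theorem~\ref{kink}. At $h=0.05$ its hypothesis is $\kappa<10$, which covers every $r\ge0$ other than $r=1$.

\section{Concluding remarks.}
For a convex local field, the frequencies of ISL modes above the spin-wave band fill exactly the interval
\[
B(1)+4d<\Omega<B(-1)+2d .
\]
Only the values of the field at the two poles enter. In the deformable chain this replaces existence for all $r$ by condition (\ref{rcond}). In the usual easy-plane chain it lowers the critical anisotropy from the envelope value $A=2$ to $A=1/2$, with stable modes as soon as $A>2/3$.

The nonexistence statements concern single-frequency precessions, which is the class considered in Refs.~\cite{wallis,dikande}. They do not exclude breathers with a more complicated time dependence. The modes built in the first case of Theorem~\ref{main} may occupy many sites, and we do not know whether any mode is stable for $q<D\le4q/3$. Also, the condition $B(1)<1/2$ for monotone kinks is only shown to be sufficient, whereas the criterion of Theorem~\ref{tex} for general textures is exact.

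\end{document}
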